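\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\del{{\partial}}
\def\Spc{{\mathrm{Spin}^c}}

\begin{document}

\title{L-spaces without Floer simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We answer the existence question for Floer simple knots in the negative.
For every odd $N > 1$, we exhibit an irreducible L-space with first homology of order $N$ whose only Floer simple knot is the unknot.
We also give a toroidal example, and we show that every Seifert fibered example arises by surgery of slope $2g-1$ along a torus knot of genus $g$.
\medskip

\section{Introduction.}

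A rational homology sphere $Y$ is an {\em L-space} if $\dim \widehat{HF}(Y) = |H_1(Y;\bZ)|$, where Floer homology has $\bZ/2$ coefficients.
The dimension of $\widehat{HFK}(Y,K)$ is at least that of $\widehat{HF}(Y)$ for every knot $K \subset Y$.
This paper concerns the knots that attain the bound.

\begin{defin}
A knot $K$ in an L-space $Y$ is {\bf Floer simple} if $\dim \widehat{HFK}(Y,K) = |H_1(Y;\bZ)|$.
It is {\em trivial} if it bounds an embedded disk.
\end{defin}

Hedden and J. Rasmussen studied these knots in connection with the Berge conjecture \cite{Hedden,Rasmussen}.
Examples include the simple knots in lens spaces.
They also underlie the most common method of producing L-spaces.
When the surgery exact triangle builds an L-space $Y$ from two smaller ones, the core of the surgery is a non-trivial Floer simple knot in $Y$.
More generally, the L-space filling slopes of a knot exterior form an interval, and every interior slope yields an L-space with a Floer simple core \cite{RR}.

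Hedden and Levine raised the question of the existence of Floer simple knots in a general L-space \cite{HL}; see also \cite{RR}.
A null-homologous Floer simple knot is trivial, so homology spheres must be set aside.
The question then reads:
\begin{center}
{\em Does every L-space with $H_1 \ne 0$ contain a non-trivial Floer simple knot?}
\end{center}
Our main result is that it does not.
For coprime integers $p,q \ge 2$, let $Y_{p,q}$ denote the result of $(pq-p-q)$-surgery along the positive torus knot $T(p,q)$.
It is an irreducible Seifert fibered L-space with singular fibers of orders $p$, $q$, and $p+q$.

\begin{thm}
\label{thm:main}
For every $n \ge 2$, the L-space $Y_{2,2n+1}$, whose first homology has order $2n-1$, contains no non-trivial Floer simple knot.
\end{thm}

\noindent
The proof has two steps.
A calculation with correction terms shows that a non-trivial Floer simple knot in this manifold would be fibered, whatever its homology class.
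The link between correction terms and fibering is due to Ni and Wu \cite{NW}.
By work of Hedden and Plamenevskaya \cite{HP}, the resulting rational open book would support a tight contact structure, and Lisca and Stipsicz proved that there is none \cite{LS2}.

The absence of tight contact structures is not the only obstruction.
Each of the next three manifolds carries one with either orientation \cite{HKM,LS4}.

\begin{thm}
\label{thm:small}
Neither $Y_{3,4}$ nor $Y_{3,5}$ contains a non-trivial Floer simple knot.
The same is true of a toroidal L-space with first homology of order five, obtained by gluing two trefoil exteriors.
\end{thm}

The surgery slope $pq-p-q$ is no accident:

\begin{thm}
\label{thm:seifert}
If a Seifert fibered L-space $Y \ne S^3$ contains no non-trivial Floer simple knot, then $Y \cong \pm Y_{p,q}$ for some $p,q$.
\end{thm}

Call $Y$ a {\em triangle sum} if it contains a knot with two integer surgeries $Y_0,Y_1$, at consecutive slopes, that are L-spaces and satisfy $|H_1(Y)| = |H_1(Y_0)| + |H_1(Y_1)|$.

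\begin{cor}
\label{cor:triad}
None of the manifolds in Theorems \ref{thm:main} and \ref{thm:small} is a triangle sum.
In particular, no finite set of manifolds generates all L-spaces under triangle sums and connected sums.
\end{cor}

We review the background and prove Theorems \ref{thm:main} and \ref{thm:small} and Corollary \ref{cor:triad} in Section \ref{sec:obstruction}.
We prove Theorem \ref{thm:seifert} in Section \ref{sec:seifert}.

Three problems remain open.
We do not decide whether the other manifolds $Y_{p,q}$ contain non-trivial Floer simple knots, and we have no hyperbolic example.
Nor do we settle the weaker question of whether every irreducible L-space contains a non-trivial knot with a non-trivial L-space surgery.
Proposition \ref{prop:weak} shows that a counterexample to the latter must be hyperbolic.

\section{Proof of the obstructions.}
\label{sec:obstruction}

We collect the results we need in Subsection \ref{ss:background}.
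We prove Theorem \ref{thm:main} in Subsection \ref{ss:main} and Theorem \ref{thm:small} in Subsection \ref{ss:small}.

\subsection{Floer simple knots.}
\label{ss:background}

Let $K$ be an oriented knot in an L-space $Y$, with exterior $X$, meridian $\mu$, and rational longitude $\lambda$.
The group $\widehat{HFK}(Y,K)$ carries a rational Alexander grading $A$.
Let $b(K)$ denote the difference between the largest and smallest values of $A$ on which it is supported.
We use the following form of genus and fibering detection; see \cite{Ni} and \cite[\S 2]{NW}.

\begin{thm}
\label{thm:detect}
Suppose that $[K]$ has order $\ell$ in $H_1(Y)$.
If $F \subset X$ is a rational Seifert surface with $|\del F \cdot \mu| = \ell$ and maximal Euler characteristic, then
\[
\chi(F) = \ell \, (1 - b(K)).
\]
If $X$ is irreducible and $\widehat{HFK}(Y,K)$ has dimension one in its top Alexander grading, then $X$ fibers over the circle with fiber $F$. \qed
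\end{thm}

\noindent
Note that $X$ is irreducible if $Y$ is irreducible and $[K] \ne 0$.

Suppose that $K$ is Floer simple.
Then $\widehat{HFK}(Y,K)$ has one generator for each $s \in \Spc(Y)$.
Its Maslov gradings with respect to the two basepoints are correction terms of $Y$, and their difference is twice its Alexander grading.
Thus, up to the orientation of $K$, the Alexander gradings are the numbers $\frac12 D_{[K]}(s)$, $s \in \Spc(Y)$, where
\begin{equation}
\label{eq:D}
D_k(s) = d(Y,s + \mathrm{PD}(k)) - d(Y,s), \quad k \in H_1(Y);
\end{equation}
see \cite{NW}.
Conjugation invariance of $d$ shows that $D_k$, $D_{-k}$, and $-D_k$ take the same values with the same multiplicities.
Hence
\begin{equation}
\label{eq:b}
b(K) = \max_s D_{[K]}(s).
\end{equation}

\begin{lem}
\label{lem:null}
A null-homologous Floer simple knot is trivial.
\end{lem}

\begin{proof}
Equation \eqref{eq:b} gives $b(K) = 0$, so $K$ bounds a disk by Theorem \ref{thm:detect}.
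\end{proof}

The next lemma is a direct consequence of \cite{HP}.

\begin{lem}
\label{lem:tight}
If an L-space $Y$ contains a Floer simple knot with fibered exterior, then $Y$ carries a positive tight contact structure.
\end{lem}

\begin{proof}
The fibration is a rational open book with binding $K$, and it supports a positive contact structure $\xi$ on $Y$ \cite{BEV}.
The knot filters $\widehat{CF}(-Y)$.
By \cite[Theorem 1]{HP}, the lowest subcomplex in this filtration with non-zero homology has one-dimensional homology, and the inclusion carries its generator to the contact invariant $c(\xi) \in \widehat{HF}(-Y)$.

By duality, $K$ is Floer simple in $-Y$.
The spectral sequence of the filtration therefore degenerates at $\widehat{HFK}(-Y,K)$, and the homology of each subcomplex in the filtration injects into $\widehat{HF}(-Y)$.
Hence $c(\xi) \ne 0$, which implies that $\xi$ is tight \cite{OScontact}.
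\end{proof}

Lastly, we recall how surgery detects Floer simplicity.
The slopes $\mu$ and $\lambda$ divide the circle of slopes on $\del X$ into two open arcs, the {\em positive} and {\em negative} slopes.
Let $\cL(X)$ denote the set of L-space filling slopes.
If it contains more than one slope, then it is either a closed interval with rational endpoints or the complement of $\lambda$ \cite{RR}.

\begin{lem}[\cite{RR}]
\label{lem:interior}
If $\cL(X)$ contains a positive slope and a negative slope, then $K$ is Floer simple.
In particular, this holds if $\cL(X)$ contains all slopes near $\mu$.
\end{lem}

\begin{proof}
We use \cite[Lemmas 3.2, 3.3, 3.5]{RR} in the formulation of \cite[\S 2.1]{GLV}.
A positive L-space slope forces the knot Floer homology in each $\mathrm{spin}^c$ structure to be a positive chain.
In such a chain, the two generators of extreme Alexander grading are cycles for both the vertical and the horizontal differential.
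A negative L-space slope forces it to be the dual of a positive chain.
If the dual has more than one generator, then one of the differentials is non-zero on each extreme generator.
Thus, there is only one generator in each $\mathrm{spin}^c$ structure.
\end{proof}

\subsection{The manifolds $Y_{2,2n+1}$.}
\label{ss:main}

Suppose that $N$-surgery along a knot $J \subset S^3$ is an L-space, $N > 0$.
Write $\Delta_J(t) = \sum_j a_j t^j$ for the symmetrized Alexander polynomial, and set $t_i = \sum_{j \ge 1} j \, a_{|i|+j}$.
There is an affine identification $\Spc(S^3_N(J)) \cong \bZ/N$ under which
\begin{equation}
\label{eq:surgery}
d(S^3_N(J),i) = \frac{(N-2|i|)^2 - N}{4N} - 2t_i, \quad |i| \le N/2;
\end{equation}
see \cite[Theorem 1.2]{OSrational}.

\begin{prop}
\label{prop:unique}
For every non-zero $k \in H_1(Y_{2,2n+1})$, the function $D_k$ attains its maximum exactly once.
\end{prop}

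\begin{proof}
Set $N = 2n-1$, and represent $\bZ/N$ by the integers $i$ with $|i| \le n-1$.
The knot $T(2,2n+1)$ has $t_i = \lceil (n-|i|)/2 \rceil$.
The terms linear in $|i|$ cancel in \eqref{eq:surgery}, leaving
\[
d(i) = C + \frac{i^2}{N} + \epsilon(i).
\]
Here $C$ is a constant, and $\epsilon(i)$ equals $1$ if $i \equiv n \pmod 2$ and $0$ otherwise.
Since $N$ is odd and we may replace $k$ by $-k$, we can assume that $k$ is an odd integer with $1 \le k \le N-2$.

Suppose first that $i \le n-1-k$.
Then $i+k$ is its own representative, and it has the opposite parity to $i$.
Hence
\[
D_k(i) = \frac{k(2i+k)}{N} \pm 1,
\]
with the sign $+$ exactly when $i+k \equiv n \pmod 2$.
The first term increases with $i$ in steps of $2k/N < 2$.
It follows that the maximum in this range occurs only at $i = n-2-k$, which lies in the range since $k \le N-2$.
Its value is
\[
m_1 = \frac{k(N-3-k)}{N} + 1.
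\]

Suppose instead that $i \ge n-k$.
Then the representative of $i+k$ is $i+k-N$, which has the same parity as $i$.
Hence
\[
D_k(i) = \frac{(k-N)(2i+k-N)}{N},
\]
which strictly decreases with $i$.
The maximum in this range occurs only at $i = n-k$, and its value is
\[
m_2 = \frac{(N-k)(k-1)}{N}.
\]
Finally, $m_1 - m_2 = 2(N-2k)/N$, which is non-zero because $N$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $K \subset Y_{2,2n+1}$ is a non-trivial Floer simple knot.
By Lemma \ref{lem:null}, $[K] \ne 0$, so its exterior is irreducible.
By Proposition \ref{prop:unique} and \eqref{eq:D}, its knot Floer homology has dimension one in the top Alexander grading.
Its exterior therefore fibers by Theorem \ref{thm:detect}, and Lemma \ref{lem:tight} yields a positive tight contact structure on $Y_{2,2n+1}$.
However, Lisca and Stipsicz proved that $(2n-1)$-surgery along $T(2,2n+1)$ carries no positive tight contact structure \cite{LS2}, extending a theorem of Etnyre and Honda \cite{EH}.
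\end{proof}

\subsection{Three small examples.}
\label{ss:small}

In these examples, the genus of a Floer simple knot would be small enough to identify its exterior.

\begin{lem}
\label{lem:small}
Suppose that $Y$ is an irreducible L-space, $N = |H_1(Y)|$ is prime, and $K \subset Y$ is a non-trivial Floer simple knot with $b(K) \le 1 + 1/N$.
Then $Y$ is a Dehn surgery along the unknot, a trefoil, or the figure-eight knot.
If $b(K) < 1$, then $Y$ is a lens space.
\end{lem}

\begin{proof}
By Lemma \ref{lem:null}, $K$ generates $H_1(Y)$.
Hence $X$ is irreducible, $H_1(X) \cong \bZ$, and a minimal rational Seifert surface $F$ may be taken to have connected boundary.
The relative $\mathrm{spin}^c$ structures on $X$ have distinct Alexander gradings, so $X$ fibers by Theorem \ref{thm:detect}.
The same theorem gives $\chi(F) \ge -1$, and $\chi(F) > 0$ if $b(K) < 1$.

If $F$ is a disk, then $X$ is a solid torus.
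Otherwise, $F$ is a once-punctured torus.
Its monodromy has trace $1$ or $3$, since $H_1(X) \cong \bZ$, so $X$ is the exterior of a trefoil or the figure-eight knot.
\end{proof}

We now construct the toroidal example.
Let $\cL^\circ(X)$ denote the interior of $\cL(X)$.
Hanselman, J. Rasmussen, and Watson proved the following gluing theorem \cite{HRW}.

\begin{thm}
\label{thm:gluing}
Let $X_0$ and $X_1$ be manifolds with incompressible torus boundary.
A gluing $X_0 \cup X_1$ is an L-space if and only if every slope on the gluing torus belongs to $\cL^\circ(X_0)$ or $\cL^\circ(X_1)$. \qed
\end{thm}

\noindent
They also observed that gluing two trefoil exteriors produces toroidal L-spaces with first homology of order five.
We describe one explicitly.
Let $X_0$ and $X_1$ be copies of the right-handed trefoil exterior, with meridians $\mu_j$ and longitudes $\lambda_j$, so that $\cL^\circ(X_j) = (1,\infty)$.
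Form $Z = X_0 \cup X_1$ by the orientation-reversing identification
\[
\mu_1 = -3\mu_0 - \lambda_0, \quad \lambda_1 = 5\mu_0 + 2\lambda_0.
\]
The slopes $1$, $0$, and $\infty$ on $\del X_1$ map to $2$, $5/2$, and $3$ on $\del X_0$, respectively.
Thus, the complement of $\cL^\circ(X_1)$ maps to $[2,3] \subset \cL^\circ(X_0)$, and $Z$ is an L-space.
It is irreducible and toroidal.
The class $\mu_0$ generates $H_1(Z) \cong \bZ/5$, and $\mu_1 = 2\mu_0$ in this group.

\begin{lem}
\label{lem:Z}
A non-trivial Floer simple knot $K \subset Z$ has $b(K) = 4/5$.
\end{lem}

\begin{proof}
We compute the modulus of the Reidemeister torsion $\tau(Z,\rho)$ in two ways, for a non-trivial character $\rho$ of $H_1(Z)$.
See \cite{Turaev} for the gluing formulas.

Set $z = \rho(\mu_0)$, so that $\rho(\mu_1) = z^2$.
The trefoil has Alexander polynomial $(1+t^3)/(1+t)$.
Multiplicativity of torsion along the gluing torus gives
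\[
|\tau(Z,\rho)| = \left| \frac{(1+z^3)(1+z^6)}{(1+z)(1+z^2)} \right| \cdot \frac{1}{|1-z| \, |1-z^2|} = \frac{1}{\sqrt 5},
\]
since $z$ is a primitive fifth root of unity.

On the other hand, $K$ generates $H_1(Z)$ by Lemma \ref{lem:null}.
Its exterior $X$ has $H_1(X) = \langle t \rangle \cong \bZ$, with meridian $t^5$.
Let $\Delta$ denote the Alexander polynomial of $X$, and set $\zeta = \rho(t)$.
The Dehn filling formula gives
\begin{equation}
\label{eq:filling}
\frac{|\Delta(\zeta)|}{|1-\zeta|} = |\tau(Z,\rho)| \cdot |1 - \rho(K)| = \frac{|1-\rho(K)|}{\sqrt 5}.
\end{equation}
The graded Euler characteristic of $\widehat{HFK}(Z,K)$ is $\Delta(t)(1-t^5)/(1-t)$, up to a unit \cite{Rasmussen}.
Since $K$ is Floer simple, we may normalize $\Delta$ so that
\[
\Delta(t) \cdot \frac{1-t^5}{1-t} = \sum_{j=0}^4 t^{e_j}, \quad e_j \equiv j \pmod 5.
\]
Up to an overall shift, the Alexander gradings of $K$ are the numbers $e_j/5$.
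Apply $t \frac{d}{dt}$ to both sides, evaluate at $\zeta$, and use \eqref{eq:filling} to obtain
\[
\Big| \sum_j e_j \zeta^j \Big|^2 = 25 \cdot \frac{|\Delta(\zeta)|^2}{|1-\zeta|^2} = 5 \, |1-\rho(K)|^2.
\]

As $\rho$ ranges over the non-trivial characters, both $\zeta$ and $\rho(K)$ range over the primitive fifth roots of unity, so the right-hand side sums to $50$.
By Parseval's identity, $\sum_j (e_j - \bar e)^2 = 10$, where $\bar e$ is the mean of the $e_j$.
This is the least possible value for five distinct integers, and only consecutive integers attain it.
Hence $b(K) = 4/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The manifold $Z$ is not a lens space, so Lemmas \ref{lem:small} and \ref{lem:Z} settle this case.

The knot $T(3,4)$ has $(t_0,t_1,t_2) = (1,1,1)$, and $T(3,5)$ has $(t_0,t_1,t_2,t_3) = (2,1,1,1)$.
Equation \eqref{eq:surgery} gives the following values:
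\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & N & d(i)+2, \ \ |i| = 0,1,\dots & \max D_k, \ \ |k| = 1,2,\dots \\ \hline
Y_{3,4} & 5 & 1, \ \frac15, \ -\frac15 & \frac45, \ \frac65 \\
Y_{3,5} & 7 & -\frac12, \ \frac{9}{14}, \ \frac{1}{14}, \ -\frac{3}{14} & \frac87, \ \frac67, \ \frac67
\end{array}
\]
By \eqref{eq:b}, a non-trivial Floer simple knot in either manifold satisfies the hypothesis of Lemma \ref{lem:small}.

The manifolds $Y_{3,4}$ and $Y_{3,5}$ have unique Seifert fibrations, with singular fibers of orders $(3,4,7)$ and $(3,5,8)$.
In particular, they are not lens spaces.
They are not surgeries along a trefoil, since such a surgery is a lens space, a connected sum, or a Seifert fibered space with singular fibers of orders $2$ and $3$ \cite{Moser}.
They are not surgeries along the figure-eight knot, whose non-trivial, non-hyperbolic surgeries have slopes $0, \pm 1, \dots, \pm 4$ \cite{Thurston}.
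\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triad}]
Suppose that $K \subset Y$ exhibits $Y$ as a triangle sum, with surgery slopes $\alpha$ and $\beta$.
Orient them so that $\mu = \alpha + \beta$.
The order of the first homology of a filling is proportional to the distance of its slope from $\lambda$.
Hence $|\mu \cdot \lambda| = |\alpha \cdot \lambda| + |\beta \cdot \lambda|$, so $\alpha \cdot \lambda$ and $\beta \cdot \lambda$ have the same sign.
Since $\alpha \cdot \mu = -\beta \cdot \mu$, one of the two slopes is positive and the other is negative.
By Lemma \ref{lem:interior}, $K$ is Floer simple.
It is non-trivial, because a rational homology sphere surgery along a trivial knot cannot decrease the order of $H_1$.
This proves the first assertion.
The second follows, since the manifolds $Y_{2,2n+1}$ are irreducible and pairwise distinct.
\end{proof}

\section{Seifert fibered L-spaces.}
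\label{sec:seifert}

We prove Theorem \ref{thm:seifert} in Subsection \ref{ss:fibers} by looking for a Floer simple knot among the fibers.
Subsection \ref{ss:weak} treats the weaker existence question.

\subsection{Floer simple fibers.}
\label{ss:fibers}

For $e \in \bZ$ and a rational vector $r \in (0,1)^m$, let $M(e;r)$ denote the result of surgery along an $e$-framed unknot and $m$ of its meridians, with coefficients $-1/r_1,\dots,-1/r_m$.
Reversing its orientation gives $M(-e-m;\mathbf{1}-r)$.
Varying $r_i$ amounts to surgery along the $i$th singular fiber.

Call a vector in $\bQ^m$ a {\em vertex of denominator $c$} if it is a permutation of
\[
\left( \frac{a}{c}, \frac{c-a}{c}, \frac1c, \dots, \frac1c \right)
\]
for some coprime integers $0 < a < c$.
Call $r$ {\em realizable} if there is a vertex $v$ with $r_i < v_i$ for all $i$.
The classification of transverse foliations \cite{EHN,JN,Naimi} and a theorem of Lisca and Stipsicz \cite{LS3} give the following criterion.

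\begin{thm}
\label{thm:JN}
For $m \ge 3$, the manifold $M(e;r)$ fails to be an L-space if and only if
\begin{enumerate}
\item $2-m \le e \le -2$;
\item $e = -1$ and $r$ is realizable; or
\item $e = 1-m$ and $\mathbf{1} - r$ is realizable. \qed
\end{enumerate}
\end{thm}

The exceptional manifolds in Theorem \ref{thm:seifert} correspond to the minimal non-realizable vectors.

\begin{lem}
\label{lem:corner}
Suppose that $m \ge 3$ and that $r$ is not realizable, but that decreasing any one of its entries by an arbitrarily small amount makes it realizable.
Then $m = 3$ and, up to permutation,
\[
r = \left( x, \, 1-y, \, \frac{1}{p+q} \right),
\]
where $0 < x < y < 1$ are Farey neighbors with denominators $p$ and $q$.
\end{lem}

\begin{proof}
The smallest entry of a vertex of denominator $c$ is $1/c$, so only finitely many vertices dominate a vector close to $r$.
Hence, for each $i$, there is a vertex $v^i$ with $v^i_j > r_j$ for $j \ne i$ and $v^i_i \ge r_i$.
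Since $r$ is not realizable, $v^i_i = r_i$.

Order the entries so that $r_m$ is smallest, and let $c$ denote the denominator of $v^m$.
For $j < m$, we have $v^m_j > r_j \ge r_m = v^m_m \ge 1/c$.
At most two entries of $v^m$ exceed $1/c$.
Thus, $m = 3$ and $v^3 = (a/c, 1-a/c, 1/c)$ for some $a$.
In other words,
\[
r_1 < a/c < 1 - r_2 \quad \text{and} \quad r_3 = 1/c.
\]
Let $x < a/c < y$ be consecutive terms in the Farey sequence of order $c$.
Then $x$ and $y$ are Farey neighbors, and their denominators $p$ and $q$ sum to $c$.

If $r_1 < x$, then the vertex $(x,1-x,1/p)$ shows that $r$ is realizable.
Therefore, $x \le r_1 < a/c$.
On the other hand, every entry of $v^1$ is at least $r_3 = 1/c$, so $r_1 = v^1_1$ has denominator at most $c$.
It follows that $r_1 = x$.
The same argument with $v^2$ shows that $1-r_2 = y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seifert}]
The exterior of a fiber of $Y$ is irreducible, while that of a trivial knot is not, as $Y \ne S^3$.
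Thus, every fiber is non-trivial, and by hypothesis none is Floer simple.

The base of $Y$ is $S^2$ or $\mathbb{RP}^2$.
In the latter case, every surgery along a fiber, except for the one with the fiber slope, is again Seifert fibered over $\mathbb{RP}^2$ and is therefore an L-space \cite{BGW}.
Lemma \ref{lem:interior} rules this out.
Also, $Y$ is not a lens space, since the core of a Heegaard solid torus is Floer simple.
Hence $Y = M(e;r)$ with $m \ge 3$.

If $e \ge 0$ or $e \le -m$, then Theorem \ref{thm:JN} shows that every small change in $r_1$ yields an L-space, which Lemma \ref{lem:interior} again rules out.
After reversing orientation if necessary, we may therefore assume that $e=-1$ and $r$ is not realizable.
Increasing an entry of $r$ preserves this condition.
Since no singular fiber is Floer simple, Lemma \ref{lem:interior} shows that $r$ satisfies the hypothesis of Lemma \ref{lem:corner}.
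Thus, $Y = M(-1;x,1-y,1/(p+q))$, where $y - x = 1/pq$.

It remains to identify this manifold.
Replacing the last entry by $0$ produces a manifold of Heegaard genus at most one with first homology of order $pq\,(y-x) = 1$, which is $S^3$.
The core of this filling is a regular fiber, namely $T(p,q)$ or its mirror.
The slopes corresponding to $0$ and $1/(p+q)$ are at distance one, and the latter is at distance $p+q$ from the fiber slope.
Hence $\pm Y$ is obtained by $(pq \pm (p+q))$-surgery along $T(p,q)$.
Finally,
\[
|H_1(Y)| = pq\,(p+q) \left| \frac{1}{p+q} - \frac{1}{pq} \right| = pq-p-q,
\]
so $Y \cong \pm Y_{p,q}$.
\end{proof}

\subsection{Knots with one L-space surgery.}
\label{ss:weak}

Lemma \ref{lem:interior} shows that no non-trivial knot in any of our examples has L-space surgeries of both signs.
By contrast, a knot with one such surgery is easy to find.

\begin{prop}
\label{prop:weak}
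Every irreducible, non-hyperbolic L-space contains a non-trivial knot with a non-trivial L-space surgery.
\end{prop}

\begin{proof}
By geometrization, such a manifold $Y$ is Seifert fibered or toroidal.
In $S^3$, take the trefoil.
Each $Y_{p,q}$ contains the dual of a torus knot, and Theorem \ref{thm:seifert} supplies a non-trivial Floer simple knot in every other Seifert fibered L-space.
All surgeries along a Floer simple knot with slope near the meridian are L-spaces \cite{RR}.

Suppose that $Y = X_0 \cup_T X_1$ for an incompressible torus $T$.
By Theorem \ref{thm:gluing}, the sets $\cL^\circ(X_0)$ and $\cL^\circ(X_1)$ cover the slopes on $T$.
Each omits a rational longitude, so both are non-empty open intervals with rational endpoints.
An endpoint of one lies in the other, so they share a slope $\gamma$.
A curve of slope $\gamma$ on $T$ is a homotopically essential knot in $Y$.
Surgery along it with the framing given by $T$ produces $X_0(\gamma) \# X_1(\gamma)$, which is an L-space.
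\end{proof}

\end{document}
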